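# An Isoperimetric Law of Vortex Quantum Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical exponent for tunneling of a point vortex away from the wall of a flowing superfluid is bounded from below for asperities of arbitrary shape, at all flow velocities and vortex energies. The bound is sharp: among asperities of equal virtual mass, a thin plate perpendicular to the wall, and no other shape, has the least action. We obtain the action exactly for symmetric peaks with straight or hollow flanks, and for the symmetric path at a slender half-ellipse. If the vortex emerges close to an edge with fluid angle $\nu\pi$, the exponent varies with the flow velocity as $u^{-2\nu}$, up to logarithms, instead of the familiar $u^{-2}$. For the peaks, the velocity dependence of the exponent determines the profile.

PACS numbers: 66.35.+a, 67.40.Vs

&nbsp;

How much a rough wall can help a quantized vortex to enter a flowing superfluid is an old question. At zero temperature the vortex has to tunnel, and it needs an asperity to take up its momentum. Volovik [1] treated a half-ring at a hemisphere and found that the exponent counts the particles in the volume swept out by the vortex. For a point defect at the edge of a film of number density $\rho_0$, Sonin [2] obtained the exponent $2\pi\rho_0Y_0^2$, where $Y_0$ is the distance at which the vortex emerges. He argued that the shape of the defect affects only the prefactor. Depinning from a disk was studied in [3]. Fischer [4,5] considered a half-ellipse with semi-axes $a\ll b$ at low velocity. He reported a reduction of the exponent by the factor $\beta=a/b+s/a$, with $s$ a distance of closest approach.

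Sharp edges have been examined for their effect on the static barrier. In superconductors, the thin crack is known to be the best gate for vortex entry among wedge-shaped defects [6]. In superfluids, classical critical velocities have been found for plates and corners [7]. All these works concern particular shapes. We know of no bound on the tunneling exponent for general shapes at velocities for which the vortex emerges near the asperity.

In this paper we derive such a bound, identify the shape which attains it, and solve a family of shapes exactly. As in [1–5], the fluid is incompressible, the vortex is massless, dissipation is absent, and the exponent is the WKB action. We work in two dimensions.

The tunneling probability is proportional to $\exp[-S_e/\hbar]$. The coordinate $X$ of the vortex has the conjugate momentum $h\rho_0Y$, so that [1,4]

$$
\frac{S_e}{h}=2\rho_0\left|\,{\rm Im}\!\int Y\,dX\right| , \tag{1}
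$$

with the integral taken along a complex path of constant energy across the barrier.

Let the fluid fill a simply connected domain, obtained by removing a bounded set from the half-plane $Y>0$. This set is the asperity. It may be asymmetric, have corners or overhangs, or consist of several pieces. With $z=X+iY$, the fluid is mapped conformally onto the upper half-plane by

$$
w=\phi+i\psi=z+\frac{B^2}{2z}+O(z^{-2}) , \tag{2}
$$

and we denote the inverse map by $z=f(w)$. The imposed flow has velocity $u$ at infinity, streamlines $\psi={\rm const}$, and local speed $u/|f'|$.

The length $B$ measures the dipole disturbance of the flow. The displaced mass and the added mass of the asperity sum to its virtual mass $\pi m\rho_0B^2/2$, where $m$ is the particle mass [8]. A perpendicular plate of height $b$ has $B=b$, and the half-ellipse has $B^2=b(a+b)$.

In the $w$-plane the vortex has a single image, at distance $2\psi$, and its core radius $\xi$ becomes $\xi/|f'|$. In units of $m\rho_0\kappa^2/4\pi$, with $\kappa=h/m$, its energy is therefore the Kirchhoff–Routh function [9]

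$$
\tilde E=\ln\frac{2\psi\,|f'(w)|}{\xi}-k\psi ,\qquad k\equiv\frac{4\pi u}{\kappa}. \tag{3}
$$

For the half-ellipse, (3) differs from Eq. (5) of [4] by the term $\ln|1+e^{-2(\chi+i\eta)}|$, in the elliptic coordinates $\chi,\eta$ used there. This is Routh's correction for the stretching of the core under the Joukowski map, and it has to be kept. At the top of the ellipse it equals $\ln[2a/(a+b)]$, which cancels the large energy $\ln(b/a)$ needed in [4] to clear the top.

More generally, put $\xi_E\equiv\xi e^{\tilde E}$. By Koebe's one-quarter theorem [10], the distance to the wall is at least $\psi|f'|/2$, and by (3) this is at least $\xi_E/4$. No shape-dependent distance of closest approach is thus required.

We begin by expressing the action in coordinates adapted to the flow. Define

$$
J(\phi,\psi)=f'(\phi+i\psi)\,\overline{f'(\bar\phi+i\psi)},\qquad T=\int_0^\phi J\,d\phi' . \tag{4}
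$$

The function $J$ is analytic in $\phi$ and equals $|f'|^2$ for real $\phi$. The quantity $T/u$ measures the time of flight of a fluid particle along its streamline. Energy conservation takes the form

$$
J=Q^2(\psi),\qquad Q(\psi)\equiv\frac{\xi_E\,e^{k\psi}}{2\psi}, \tag{5}
$$

in which $Q$ does not depend on the shape of the wall.

Since $dX\wedge dY=dT\wedge d\psi$, the variables $T$ and $h\rho_0\psi$ are canonically conjugate. The forms $Y\,dX$ and $-T\,d\psi$ differ by the differential of a function which is real at real points. They therefore give the same imaginary part in (1).

The WKB wave function is $\exp(-2\pi i\rho_0\int T\,d\psi)$, where $\psi$ is real and $T(\psi)$ is a root of (5). Under the barrier the roots are complex. Following the method of complex classical paths [11], we take them on the sheet adjoining the real $T$-axis, with the cuts running vertically away from that axis.

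A *tunneling path* is accordingly a curve obeying (5), each point of which is reached from a real point by following its streamline for an imaginary time, $T\to T\pm i\theta$. For a symmetric wall, the plane of imaginary $X$ and real $Y$ used in [2–5] arises in this way from the symmetry axis. For the decaying wave,

$$
\frac{S_e}{h}=2\rho_0\int\theta\,|d\psi| ,\qquad\theta\ge0 . \tag{6}
$$

Equations (3) and (6) define the problem.

Far from the asperity $|f'|\to1$, and the real trajectories approach the two streamlines on which $Q=1$. The inner one belongs to the vortex bound to the wall, and the outer one to the free vortex. An escape route may combine real pieces and tunneling pieces, but it must cross every streamline with $Q<1$.

We now bound the action without solving for the path. Suppose that

$$
|f'(\phi+it)|\ge\mu(t)\qquad\text{for all real }\phi\text{ and all }t>0, \tag{7}
$$

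where $\mu>0$ and $\ln\mu$ is concave. Thus $u/\mu(t)$ limits the flow speed on the streamline $\psi=t$. Necessarily $\mu\le1$.

Because $\ln(\mu/Q)$ is concave, the condition $\mu(\psi)>Q(\psi)$ defines an interval $\psi_-<\psi<\psi_+$, which may be empty. On it, (5) has no real root, so every escape route tunnels through all of it.

Fix $\psi$ in this interval and let $\tau={\rm Im}\,\phi$. For $|\tau|<\psi$, the two factors of $J$ are evaluated at the heights $\psi+\tau$ and $\psi-\tau$. Hence

$$
|J|\ge M(\tau)\equiv\mu(\psi+\tau)\,\mu(\psi-\tau). \tag{8}
$$

The function $M$ is even, and by concavity of $\ln\mu$ it does not increase with $|\tau|$. It therefore exceeds $Q^2$ on an interval $|\tau|<\tau_m$, with $\tau_m\le\psi$. In this strip of the $\phi$-plane, (5) has no root.

The motion in imaginary time starts at $\tau=0$, so it has to reach $|\tau|=\tau_m$ before it can end on a root. Until then, $d\theta=|J||d\phi|\ge M|d\tau|$. Consequently

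$$
\theta\ge\int_0^{\tau_m}M(\tau)\,d\tau . \tag{9}
$$

We insert this in (6) and use $p=\psi+\tau$, $q=\psi-\tau$ as variables. For every escape route,

$$
\frac{S_e}{h}\ge\rho_0A[\mu],\qquad A[\mu]\equiv\frac12\iint_{\Omega[\mu]}\mu(p)\mu(q)\,dp\,dq , \tag{10}
$$

where

$$
\Omega[\mu]=\left\{p,q>0:\ (p+q)^2\mu(p)\mu(q)>\xi_E^2\,e^{k(p+q)}\right\}. \tag{11}
$$

There is a large family of walls for which (10) becomes an equality. Take a mirror-symmetric peak with fluid angle $\nu\pi$ at its tip, $1<\nu\le2$, whose flanks never become steeper on the way down. Its map has the Schwarz–Christoffel form

$$
f'(w)=\exp\left[-\int\ln\left(1-\frac{x^2}{w^2}\right)dn(x)\right]. \tag{12}
$$

Here $n$ is a positive measure of total weight $(\nu-1)/2$ on a bounded range of $x>0$, and $\pi\,dn$ is the angle through which the flank turns at $f(x)$. A single point weight gives an isosceles triangle. For $\nu=2$ it gives the perpendicular plate, $f=\sqrt{w^2-b^2}$.

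On the symmetry axis put $g(t)=f'(it)>0$. Since $|1-x^2/w^2|\le1+x^2/t^2$ for ${\rm Im}\,w=t$, condition (7) holds with $\mu=g$. Moreover,

$$
0<\frac{g'}{g}=\int\frac{2x^2\,dn(x)}{t\,(t^2+x^2)}\le\frac1t . \tag{13}
$$

This expression decreases with $t$, so $\ln g$ is concave. Also $g\le1$, and $g\to0$ as $t\to0$. It follows that $\Omega[g]$ is convex and bounded, and stays away from the axes $p=0$ and $q=0$.

Now start the motion in imaginary time on the symmetry axis. Then $\phi=i\tau$, and $J=g(p)g(q)=M(\tau)$ is positive. A root of (5) is reached precisely at $\tau=\tau_m$, with equality in (9). The boundary of $\Omega[g]$ thus consists of a tunneling path and its complex conjugate.

The path ends at the real points $\phi=0$, $\psi=\psi_\pm$. The energy (3) is superharmonic and so has no wells. The region of lower energy therefore has just one component on each side of the barrier, and the two end points lie on the bound and the free trajectory. For every peak (12), the least action is then exactly

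$$
\frac{S_e}{h}=\rho_0A[g] . \tag{14}
$$

In the coordinates $K=-iX$ and $Y$ of [4], the path is given by $Y+K=y(p)$ and $Y-K=y(q)$, where $f(it)=iy(t)$. Since $y'=g$, the quantity $A[g]$ is the area it encloses.

The main step is to find a function $\mu$ which serves for all shapes at once. This follows from two classical inequalities of conformal mapping. At every point of the fluid,

$$
|f'|\ge\frac{\psi}{Y},\qquad Y^2\le\psi^2+B^2 . \tag{15}
$$

We recall how they are obtained.

The first rests on the growth theorem and Hayman's supplement to it [10]. If $G$ is univalent in the unit disk, then

$$
\frac{(1-r)^2}{r}\,\max_{|\zeta|=r}|G(\zeta)-G(0)|\le|G'(0)| , \tag{16}
$$

and equality in the limit $r\to1$ occurs only if $G$ maps onto the complement of a ray. For the given point $X+iY=f(\phi+i\psi)$, choose

$$
G(\zeta)=\left[f\!\left(\phi+i\psi\,\frac{1+\zeta}{1-\zeta}\right)-X\right]^2 .
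$$

This function is univalent because ${\rm Im}f>0$. It has $|G'(0)|=4\psi Y|f'|$, while $(1-r)^2|G(r)|\to4\psi^2$ by (2). The first inequality follows.

In the case of equality, the omitted ray contains the positive real axis, which $G$ never reaches. The ray is then $[-b^2,\infty)$ for some $b$, and the asperity is a perpendicular plate.

For the second inequality, let the asperity first be an arc growing out of the wall, parameterized by its own value of $B^2$. At fixed $z$, the map (2) obeys Loewner's equation $\partial w/\partial B^2=1/[2(w-\lambda)]$, with real $\lambda$ [12]. Hence

$$
\frac{\partial\psi^2}{\partial B^2}=-\frac{\psi^2}{|w-\lambda|^2}\ge-1 ,
$$

and $\psi=Y$ at $B=0$. This proves the inequality for arcs. A general asperity is the limit of arcs which run closely around it and almost return to the wall. By Carathéodory's kernel theorem [10], $w$ and $B$ converge in this limit, so the inequality holds in general.

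Together, the inequalities (15) establish (7) with $\mu(t)=t/\sqrt{t^2+B^2}$. This is the function $g$ of the plate of height $B$. From (10) we obtain

$$
\boxed{\ \frac{S_e}{h}\ \ge\ \frac{\rho_0}{2}\iint_{\Omega_B}\frac{pq\;dp\,dq}{\sqrt{(p^2+B^2)(q^2+B^2)}}\ } \tag{17}
$$

where $\Omega_B$ is the part of the quadrant $p,q>0$ in which

$$
pq\,(p+q)^2>\xi_E^2\,e^{k(p+q)}\sqrt{(p^2+B^2)(q^2+B^2)} .
$$

By (14), the right side of (17) is the least action of the plate, divided by $h$. For any other shape the first inequality in (15) is strict everywhere. So are (8) and (9), and therefore (17), as long as the plate has a barrier at all.

This is the *Isoperimetric Law*: among all asperities of given virtual mass, the perpendicular plate alone has the least tunneling action. It holds at every velocity and energy for which the plate has a barrier, and it involves no expansion in a large logarithm. Because it holds for each energy separately, it also survives a Boltzmann average over the initial energy.

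Often only the height $b$ of the roughness is known. The bounded harmonic function $Y-\psi$ is then at most $b$ on the wall, and hence everywhere. By (15) we may take $\mu=t/(t+b)$, whose logarithm is concave.

Let $g$ and $\psi_+$ refer to the plate of height $b$. On the whole range $t<2\psi_+$ which enters $A[g]$, we have $\mu\ge\alpha g$ with $\alpha=\max\{2^{-1/2},\,b/(b+2\psi_+)\}$. In (10) and (11), replacing $g$ by $\alpha g$ multiplies the integrand by $\alpha^2$ and replaces $\xi$ by $\xi/\alpha$. Therefore

$$
S_e(\xi)\ge\alpha^2\,S_e^{\rm plate}(\xi/\alpha). \tag{18}
$$

Apart from this rescaling of the core, no roughness of height $b$ improves on the plate by more than a factor of two. For $\psi_+\ll b$ we have $\alpha\to1$, and the plate is asymptotically optimal at given height as well.

We next extract the velocity dependence from the exact result (14). Write $Y_0\equiv\psi_+$ for the streamline on which the vortex emerges, and $g_0=g(Y_0)$. Then $Y_0$ is the larger solution of

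$$
Y_0=\frac{\kappa L}{4\pi u},\qquad L=\ln\frac{2Y_0g_0}{\xi_E}. \tag{19}
$$

The region $\Omega[g]$ lies in the triangle $p,q>0$, $p+q<2Y_0$. The integral over the full triangle is

$$
A_0(Y_0)=\frac12\int_0^{2Y_0}\!dp\int_0^{2Y_0-p}\!dq\;g(p)g(q). \tag{20}
$$

In the part of the triangle outside $\Omega[g]$, the integrand is at most $Q^2$, and also at most $g^2(\psi)\le g_0^2$. It is thus at most $g_0Q$. The width in $\tau$ is at most $2\psi$, so that

$$
0\le A_0-A[g]\le g_0\,\xi_E\int_0^{Y_0}e^{k\psi}d\psi\le\frac{2Y_0^2g_0^2}{L}.
$$

By (13), $g(t)\ge g_0\min(1,t/Y_0)$. Together with the upper bound $g_0^2$ on the integrand, this gives

$$
\frac7{24}\le\frac{A_0}{Y_0^2g_0^2}\le1,\qquad 1-\frac7L\le\frac{S_e}{h\rho_0A_0}\le1 . \tag{21}
$$

For $L\gg1$, the action is thus the self-convolution (20) of the inverse flow speed above the peak.

If $Y_0$ is much larger than the peak, then $g\simeq1$ on almost all of the triangle, and we recover the point-defect value $A_0\simeq Y_0^2$ of [2]. The opposite limit gives a different law. For flanks which are straight near the tip, (12) yields $g\simeq(t/\Lambda)^{\nu-1}$ at small $t$, where $\ln\Lambda$ is the mean of $\ln x$ with weight $dn$. Then (20) is a Dirichlet integral, and

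$$
\frac{S_e}{h}\simeq\rho_0\Lambda^2\,\frac{\Gamma^2(\nu)}{2\,\Gamma(2\nu+1)}\left(\frac{\kappa L}{2\pi u\Lambda}\right)^{2\nu}
=\frac{\sqrt\pi\,\Gamma(\nu+1)}{2\,\Gamma(\nu+\frac12)}\,\rho_0d^2 . \tag{22}
$$

Here $d=(\Lambda/\nu)(Y_0/\Lambda)^\nu$ is the distance from the tip at which the vortex emerges, and $L\simeq\ln(2\nu d/\xi_E)$. The formula applies when $L\gg1$ and $d$ is small compared with the straight part of the flanks.

The angle of the edge thus sets the power of the velocity. A right-angled edge gives $u^{-3}$. The plate has $\Lambda=b$ and gives

$$
\frac{S_e}{h}\simeq\frac{\rho_0}{3b^2}\left(\frac{\kappa L}{4\pi u}\right)^4,\qquad\sqrt{b\,\xi_E}\ll Y_0\ll b . \tag{23}
$$

This is smaller than $\rho_0Y_0^2$ by the factor $Y_0^2/3b^2$. By (18), no asperity of height $b$ does better to leading order.

We can now treat the half-ellipse at all velocities. With $c=a+b$ and $l=\sqrt{b^2-a^2}$,

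$$
f=\frac{aw+b\sqrt{w^2-c^2}}{c},\qquad g(t)=\frac1c\left(a+\frac{bt}{\sqrt{t^2+c^2}}\right). \tag{24}
$$

The tip is rounded, so $g(0)>0$, and the motion in imaginary time can continue to negative $q$. The function $g$ first vanishes at $t=-t_*$, with $t_*=ac/l$. This point is the focus, $y=l$.

Put $t=c\sinh\delta$ and $\tanh\chi_0=a/b$. Then $g/g'=(cl/b)\cosh^2\!\delta\,\sinh(\chi_0+\delta)$. Its logarithmic derivative, $2\tanh\delta+\coth(\chi_0+\delta)$, is positive for $\delta\ge0$ and exceeds $b/a-2a/b$ for $-\chi_0<\delta<0$. Hence $\ln g$ is concave for $b\ge\sqrt2\,a$.

For such ellipses the symmetric path is constructed as before. Its action is exactly $h\rho_0A[g]$, with the quadrant in (11) replaced by $p,q>-t_*$, $p+q>0$.

For $L\gg1$ we may again integrate over all $0<p+q<2Y_0$. The added part has width at most $2(Y_0+t_*)$ in $\tau$ and integrand at most $\min(g_0^2,Q^2)$. It contributes $O[Y_0(Y_0+t_*)g_0^2/L]$, which is a relative correction $O(1/L)$ in both limits below.

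For $a,Y_0\ll b$ we have $t_*\simeq a$ and $g\simeq(t+t_*)/b$, so that

$$
\frac{S_e}{h}\simeq\rho_0\,\frac{(Y_0+a)^4-a^4}{3b^2}. \tag{25}
$$

For $Y_0\gg a$ this attains the bound (17) to leading order. The symmetric path is then asymptotically optimal, and the rounding of the tip is immaterial. For $Y_0\lesssim a$ we have not excluded other paths of smaller action. At $Y_0=a$, the ratio $S_e/h\rho_0Y_0^2$ is $5(a/b)^2$, which is of second order in the aspect ratio, whereas $\beta$ is of first order.

For $Y_0\gg b$, the range considered in [4], the same ratio tends to one, in agreement with [2]. The factor $\beta$ does not appear there, for the following reason. The hyperbola $Y^2=b^2+(b/a)^2K^2$, along which the path of [4] runs, touches the line $Y-K=l$ at $K=a^2/l$. At that point $J=0$ and Routh's term diverges, so a path of constant energy cannot follow the hyperbola further. A slender asperity does reduce the exponent strongly, but it does so at the higher velocities for which $Y_0\ll b$.

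The connection between shape and exponent can also be inverted. For the peaks (12), the Laplace transform of (20) gives

$$
\int_0^\infty\!e^{-\gamma t}g(t)\,dt=\left[4\gamma\int_0^\infty\!e^{-2\gamma Y_0}A_0(Y_0)\,dY_0\right]^{1/2},\qquad\gamma>0, \tag{26}
$$

where the positive root applies because $g>0$. By (21), $L=\frac12\ln(S_e/h\rho_0\xi_E^2)+O(1)$. Both $Y_0$ and $A_0$ therefore follow from $S_e(u)$ with relative error $O(1/L)$, without knowledge of the shape. Equation (26) then fixes $g$, and analytic continuation fixes $f'$. In the limit of a small core, the velocity dependence of the exponent determines the profile of the peak up to a translation.

These results bear on the proposal of [4] to recognize tunneling by its dependence on geometry. An observable rate requires $S_e/\hbar$ to be at most a few tens. By (22), $d$ is then at most a few times $\rho_0^{-1/2}$, so at any larger sharp peak the vortex emerges close to the tip.

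At a fixed rate, $d$ and $L$ are fixed, and the threshold velocity scales as $\Lambda^{1/\nu-1}$. The velocity at which the barrier (3) disappears scales in the same way, and for the plate the power $b^{-1/2}$ is known from classical vortex shedding [7]. The dependence on the size of an edge therefore cannot by itself distinguish tunneling from a classical instability. The dependence of the rate on velocity is the more specific test.

Two limitations should be kept in mind. In helium, $L$ is not large at observable rates, so that (14) should be used instead of (22), and core corrections will matter. Also, the orifice experiments [13] involve curved vortex lines, for which we have not established a bound.

In summary, a limit on the flow speed along each streamline implies a lower bound on the semiclassical action of a point vortex at a wall. Conformal distortion theory supplies such a limit for every asperity, and the perpendicular plate attains the resulting bound. Geometry enters the leading exponent once the vortex emerges close to the asperity, and at a sharp edge it changes the power of the velocity.

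&nbsp;

[1] G. E. Volovik, JETP Lett. **15**, 81 (1972).

[2] E. B. Sonin, Physica B **210**, 234 (1995); arXiv:2308.06514, Sec. 4.

[3] J. A. Freire, cond-mat/0107090.

[4] U. R. Fischer, Phys. Rev. B **58**, 105 (1998), cond-mat/9712125.

[5] U. R. Fischer, cond-mat/9805272; cond-mat/9909166.

[6] A. Buzdin and M. Daumens, Physica C **294**, 257 (1998); A. Yu. Aladyshkin, A. S. Mel'nikov, I. A. Shereshevsky, and I. D. Tokman, Physica C **361**, 67 (2001), cond-mat/9911430.

[7] H. Kokubo, H. Takeuchi, and K. Kasamatsu, arXiv:2412.07368; T. Frisch, C. Josserand, and S. Rica, arXiv:2602.18876.

[8] G. I. Taylor, Proc. R. Soc. London A **120**, 13 (1928).

[9] C. C. Lin, Proc. Natl. Acad. Sci. USA **27**, 570 and 575 (1941).

[10] P. L. Duren, *Univalent Functions* (Springer, 1983), Chaps. 2, 3 and 5.

[11] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §§50–52.

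[12] G. F. Lawler, *Conformally Invariant Processes in the Plane* (American Mathematical Society, 2005), Chap. 4.

[13] J. C. Davis *et al.*, Phys. Rev. Lett. **69**, 323 (1992); G. G. Ihas *et al.*, Phys. Rev. Lett. **69**, 327 (1992).
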